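# Gravitational spin-orbit coupling in a generic spin gauge: all post-Newtonian orders, the 7PN term and the leading logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gyro-gravitomagnetic functions $(G_S,G_{S_*})$ of the effective-one-body (EOB) Hamiltonian were obtained in a generic spin gauge at 4.5 post-Newtonian (PN) order by Placidi, Rettegno and Nagar, and at 5.5PN by Placidi, Sebastiani and Grignani. We solve the gauge problem at every PN order, for local and nonlocal terms alike: an explicit projector gives the general $(G_S,G_{S_*})$ from their value in any one gauge. We then compute two sets of terms beyond 5.5PN, for arbitrary mass ratio and to all orders in eccentricity: (i) the complete 7PN term, and (ii) the leading logarithm $\ln^n u$ at $(3n+5/2)$PN order, for every $n$. Both are exactly linear in the symmetric mass ratio. We specialize them to the Damour-Jaranowski-Schäfer (DJS) and anti-DJS gauges and obtain their contributions to the binding energy and the periastron advance. Six coefficients known from self-force theory are recovered without being used as input. The remaining 5.5PN unknown and the 6.5PN term are not determined here, and do not affect (i) or (ii).

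## I. Introduction

Waveform models for spinning compact binaries need an accurate description of the spin-orbit interaction. In the EOB approach [1] the conservative dynamics follows from

$$
H_{\rm EOB}=M\sqrt{1+2\nu(\hat H_{\rm eff}-1)},\tag{1}
$$

with $M=m_1+m_2$, $\mu=m_1m_2/M$ and $\nu=\mu/M$. The spin-orbit interaction enters $\hat H_{\rm eff}$ through two functions $(G_S,G_{S_*})$. They depend on a choice of spin gauge, which matters once the Hamiltonian is truncated and resummed.

These functions were computed at 2.5PN in Ref. [2], at 3.5PN in Ref. [3] and at 4.5PN in Ref. [4]. Placidi, Rettegno and Nagar [5] gave the 4.5PN result in gauge-unfixed form. Khalil [6] reached 5.5PN in the DJS gauge, up to one coefficient of order $\nu^2$, and Ref. [7] extended that result to a generic gauge. To our knowledge this is the highest order available for generic masses. Both gauge-unfixed calculations match an ansatz at a fixed order.

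Beyond 5.5PN, self-force theory provides information at first order in $\nu$. The circular limit of $G_S$ is given in Ref. [8], and $G_{S_*}$ through second order in the radial momentum in Ref. [9]. Further orders in eccentricity are implicit in the redshift and spin-precession expansions of Ref. [10]. For generic masses, single logarithms are tied to the energy flux, also in the presence of spin [11]. For nonspinning bodies, the tail-of-tail dynamics is known [12–14], as are the leading logarithms of the circular binding energy [15]. Reference [16] related the leading logarithms of the redshift to the Newtonian quadrupole spectrum.

Here we first obtain the gauge-unfixed functions at all orders. It is known that total time derivatives are pure gauge [2,17]. We show that there is no other freedom and construct the general solution. We then extend the tail-of-tail and leading-logarithm results to the spin-orbit sector, for any mass ratio and eccentricity.

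Section II recalls the Hamiltonian, and Sec. III solves the gauge problem. The new terms are derived in Sec. IV and converted into gauge-invariant quantities in Sec. V. Section VI specializes them to two gauges and compares them with known results.

We set $G=c=M=1$ and use the $\mu$-rescaled momenta $p_r$ and $L\equiv p_\varphi$, together with

$$
u=\frac1r,\qquad p^2=p_r^2+L^2u^2,\qquad \varepsilon=p^2-2u,\qquad z=\frac{p^2}{u}-1 .
$$

The spin variables are

$$
\hat S=S_1+S_2,\qquad \hat S_*=\frac{m_2}{m_1}S_1+\frac{m_1}{m_2}S_2,\qquad \sigma=2\hat S+\tfrac32\hat S_* .
$$

We work to linear order in the spins, where the aligned case determines the general one [4]. The bodies are spinning point particles, so tidal and horizon effects are excluded.

## II. The EOB Hamiltonian at linear order in the spins

With $G_S=u^3g_S$ and $G_{S_*}=u^3g_{S_*}$, the effective Hamiltonian of Ref. [5] reduces to

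$$
\hat H_{\rm eff}=\hat H_0+Lu^3\big(g_S\hat S+g_{S_*}\hat S_*\big),\qquad
\hat H_0^2=A\,(1+L^2u^2+Q)+\frac{A^2}{D}p_r^2 .\tag{2}
$$

Here $A=1-2u+2\nu u^3+\dots$, $D=1-6\nu u^2+\dots$, and $Q(u,p_r)$ starts with a term in $u^2p_r^4$. Below, $g$ stands for either $g_S$ or $g_{S_*}$.

We assign degree one to $u$, $p^2$ and $p_r^2$, and degree zero to $\ln u$. A term of degree $n$ in $g$ is of order ${\rm N}^n{\rm LO}$, that is $(n+3/2)$PN. The gauge analysis needs only the following property of the orbital part:

$$
\mathcal H\equiv\tfrac12(\hat H_0^2-1)=\tfrac12\varepsilon+(\text{terms of degree}\ge2).\tag{3}
$$

We consider two classes of formal PN series for $g$ and $\mathcal H$.

* **Local class.** Each term is a polynomial in $(u,p^2,p_r^2)$. This is the ansatz of Ref. [5], and it applies to bound and unbound orbits.
* **Bound-orbit class.** The term of integer or half-integer degree $n$ is $u^n$ times a polynomial in $\ln u$. Its coefficients are analytic functions of $(z,p_r^2/u)$ in the region $\varepsilon<0$, $L\neq0$, or formal Taylor series about the circular orbits $z=p_r=0$. This class contains the order-reduced nonlocal terms.

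## III. Spin-orbit part of the EOB Hamiltonian at all PN orders

### A. Setup

The physical content of $g$ is the function

$$
I[g](\hat E_{\rm eff},L)=\int u^3g\,dt ,\tag{4}
$$

computed along an orbit of $\hat H_0$, over one radial period or over a whole scattering event. Indeed, the linear-in-spin part of the radial action $\int p_r\,dr$ is $-L(\hat S\,I[g_S]+\hat S_*I[g_{S_*}])$. Its derivative with respect to $L$ gives the spin-orbit scattering angle, up to a sign. Since $LI\to0$ as $L\to\infty$, matching the angle as in Ref. [5] is the same as matching $I$.

For any $f$ in the class considered, define

$$
\mathcal Df=u^{-3}\{u^2p_rf,\mathcal H\}=\mathcal D_0f+\mathcal D_1f .\tag{5}
$$

The operator $\mathcal D_0$ comes from the term $\varepsilon/2$ in Eq. (3) and raises the degree by one. The remainder $\mathcal D_1$ raises it by at least two. The bracket equals $\hat H_0\,d(u^2p_rf)/dt$, and $u^2p_rf$ is either periodic or vanishes at infinity. Hence $I[\mathcal Df]=0$.

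### B. Reduction at Newtonian order

In each class we construct a degree-preserving linear map $R$, and a linear map $\Phi$ that lowers the degree by one, with three properties.

1. $R+\mathcal D_0\Phi=1$.
2. On the range $\mathcal N$ of $R$, one has $R=1$ and $\Phi=0$.
3. A nonzero element of $\mathcal N$ of definite degree has a nonzero integral (4) on some Kepler orbit.

**Local class.** Take $(\varepsilon,u,p_r)$ as independent variables and let $\theta=u\,\partial_u$. The Kepler equations are $\dot\varepsilon=0$, $\dot u=-u^2p_r$ and $\dot p_r=u(\varepsilon+u-p_r^2)$. For any $\phi(\varepsilon,u)$ and any integer $b\ge1$ they give

$$
\mathcal D_0\big(p_r^{2b-2}\phi\big)=(2b-1)(\varepsilon+u)\,p_r^{2b-2}\phi-p_r^{2b}(\theta+2b+1)\phi .\tag{6}
$$

The operator $\theta+2b+1$ is diagonal and invertible on polynomials, so Eq. (6) can be used to lower the power of $p_r$. Setting $\mathcal T_b=(2b-1)(\varepsilon+u)(\theta+2b+1)^{-1}$ and iterating, we obtain property 1 with

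$$
\begin{aligned}
R\big(p_r^{2b}\phi\big)&=\mathcal T_1\mathcal T_2\cdots\mathcal T_b\,\phi,\\
\Phi\big(p_r^{2b}\phi\big)&=-\sum_{k=1}^{b}p_r^{2k-2}(\theta+2k+1)^{-1}\,\mathcal T_{k+1}\cdots\mathcal T_b\,\phi .
\end{aligned}\tag{7}
$$

The case $b=0$ is property 2, with $\mathcal N$ the polynomials in $(p^2,u)$.

For property 3, let $v$ be the true anomaly and $e^2=1+\varepsilon L^2$. The Kepler integral of $\varepsilon^{n-k}u^k$ is

$$
\varepsilon^{n-k}L^{-2k-3}\int(1+e\cos v)^{k+1}dv .
$$

As $L\to0$ at fixed $\varepsilon$ of either sign, the last integral tends to a positive constant. The functions with $k=0,\dots,n$ therefore grow at different rates and are linearly independent.

**Bound-orbit class.** Let $a=-1/\varepsilon$, and let $h(a,e)$ be the Kepler time average of $u^3g$, which is even in $e$. Define

$$
Rg=\frac{a}{u^2}\,\Psi(a,z),\qquad
\Psi(a,z)=\partial_z\Big[z\int_0^{\pi/2}h(a,z\sin\vartheta)\sin\vartheta\,d\vartheta\Big],\tag{8}
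$$

with the derivative taken at fixed $a$. This is the classical Schlömilch inversion formula. It maps the monomial $e^{2b}$ to $z^{2b}\,(2b)!!/(2b-1)!!$.

In terms of the eccentric anomaly $\eta$ and the mean anomaly $\ell$, one has $z=e\cos\eta$ and $au\,d\ell=d\eta$. The time average of $u^3Rg$ is thus the $\eta$-average of $\Psi(a,e\cos\eta)$. This equals $h$, because $\cos^{2b}\eta$ averages to $(2b-1)!!/(2b)!!$. So $Rg$ is determined by the average of $u^3g$ and preserves it. This gives $R^2=R$ and property 3.

Next let $\mathcal G(\tau)$ be the value of $u^3(g-Rg)$ after Kepler evolution for a time $\tau$ from a given phase-space point. With $T$ the period, set

$$
u^2p_r\,\Phi g=\frac1T\int_0^T\Big(\tau-\frac T2\Big)\mathcal G(\tau)\,d\tau .\tag{9}
$$

The right-hand side is analytic, also at circular orbits. It is odd in $p_r$, because time reversal maps $\mathcal G(\tau)$ to $\mathcal G(T-\tau)$. Hence $\Phi g$ belongs to the class. An integration by parts shows that the time derivative of the right-hand side is $\mathcal G(0)-\langle\mathcal G\rangle=\mathcal G(0)$, which is property 1. Property 2 follows from $R^2=R$. Equations (8) and (9) act order by order on Taylor series about circular orbits, so they also apply to formal series.

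### C. All-order $G_S$ and $G_{S_*}$ in a generic spin gauge

The product $\mathcal D_1\Phi$ raises the degree by at least one. The operator

$$
\mathcal R=R\,(1+\mathcal D_1\Phi)^{-1}=R\sum_{k\ge0}(-\mathcal D_1\Phi)^k\tag{10}
$$

therefore contains finitely many terms at each PN order. By property 2 it is a projector onto $\mathcal N$. With $\tilde g=(1+\mathcal D_1\Phi)^{-1}g$, property 1 gives

$$
g=(R+\mathcal D_0\Phi+\mathcal D_1\Phi)\tilde g=\mathcal Rg+\mathcal D(\Phi\tilde g),\tag{11}
$$

so that $I[g]=I[\mathcal Rg]$.

Suppose that $\mathcal Rg\ne0$. The leading PN term of $I[g]$ is then the Kepler integral of the lowest-degree term of $\mathcal Rg$, which is nonzero by property 3. Consequently

$$
I[g]=0\iff\mathcal Rg=0\iff g=\mathcal Df\ \text{ for some }f .
$$

Let $g^{\rm ref}$ describe the dynamics in any one gauge. The functions that describe the same dynamics are then exactly

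$$
\boxed{\,g=\mathcal R\,g^{\rm ref}+(1-\mathcal R)\,\psi\,}\tag{12}
$$

with $\psi$ arbitrary. This is our first result. It holds at every PN order and for every orbital Hamiltonian of the form (3).

In the local class, $\psi$ can be taken to be a series in $(u,p^2,p_r^2)$ divisible by $p_r^2$, since $1-\mathcal R$ annihilates the rest. It is then precisely the $p_r$-dependent part of $g$, so its coefficients are independent gauge parameters. At ${\rm N}^n{\rm LO}$ each function has $n(n+1)/2$ new gauge parameters and $n+1$ invariants. Summing over $n\le3$ gives the ten parameters and nine relations of Ref. [5].

As an example, Eq. (2) gives

$$
\mathcal D_11=3u(3p_r^2-p^2)-(4+6\nu)u^2p_r^2+3\nu u^3+\dots,\qquad
\mathcal D_1u=u^2(13p_r^2-3p^2)+\dots
$$

Equations (7) and (10) then yield

$$
(1-\mathcal R)p_r^2=p_r^2-\frac{p^2-u}{3}+\frac{p^2u+3u^2}{4}
+\Big(\frac{17}{30}+\frac{2\nu}5\Big)p^2u^2+\Big(\frac{101}{60}-\frac{7\nu}{5}\Big)u^3+\dots
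$$

This is the full dependence on the parameter $g_2^{\rm NLO}$ found in Ref. [5].

## IV. Spin-orbit part of the EOB Hamiltonian beyond 5.5PN

### A. Contributing interactions

We use the standard multipolar description of the radiation zone [18]. In this subsection we restore $c$ and count the spins as $O(c^0)$. The leading spin-orbit term is then $O(c^{-2})$, and the 7PN term is $O(c^{-13})$. Near-zone conservative terms contain only even powers of $1/c$, so the 7PN term comes entirely from the radiation zone.

The basic radiation-zone term couples two mass quadrupoles $I_{ij}$ and is $O(c^{-5})$. The others are counted as follows.

* Replacing the two $I_{ij}$ by current quadrupoles $J_{ij}$ or by mass octupoles costs $c^{-2}$. Higher multipoles cost more.
* Inserting the total mass $M$ costs $c^{-3}$. Inserting the total angular momentum $J$, or a third $I_{ij}$, costs $c^{-5}$. Other combinations of three radiative moments cost at least a further $c^{-2}$.
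* The spins enter $J$ and the current moments at no cost. They enter the mass moments and the orbit at a cost $c^{-2}$.

Terms without insertions are purely dissipative. A conservative term of odd order thus needs at least two insertions. At order $c^{-13}$ and linear in spin, there are three possibilities:

1. $M^2I_{ij}I_{ij}$, with the spin in the quadrupole or in the orbit;
2. $M^2J_{ij}J_{ij}$, with the spin in one of the two moments;
3. $MJ\,I_{ij}I_{ij}$, with the spin in $J$.

The terms $MI_{ij}I_{jk}I_{ki}$, the octupole tail of tail, and the product of radiation reaction with the tail are already $O(c^{-13})$ without spin. Their spin corrections start at $c^{-15}$.

The leading logarithms are identified by the renormalization-group counting used without spin in Refs. [15,18]. The first logarithm in the conservative action is that of the tail, at order $c^{-8}$. Each further logarithm costs at least $c^{-6}$, and only the running of the multipole moments attains this bound. The running of $M$ and $J$, the tails of memory [19] and the iteration of the tail each cost $c^{-8}$ or more. Since the spin costs another $c^{-2}$, $\ln^n$ first appears at order $c^{-(6n+4)}$, that is $(3n+5/2)$PN. At this order it comes only from two quadrupoles with insertions of $M$ and at most one $J$.

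### B. The averaged Hamiltonian from the energy flux

Let $F^0$ be the energy flux carried, in linearized theory, by a mass- or current-quadrupole mode of frequency $\omega>0$ and azimuthal number $m$. We use the result of Ref. [20] that propagation on the field of $M$ and $J$ changes this flux to

$$
F=F^0\,(1+2\pi\omega+\dots)\,(\omega r)^{2\gamma},\qquad
\gamma=-\frac{214}{105}\omega^2+\frac23\,mJ\omega^3+O(\omega^4).\tag{13}
$$

The dots are $O(\omega^2)$ and free of logarithms. To the order shown, the anomalous dimension $\gamma$ is the same for any source; see also Eq. (140) of Ref. [21]. For a binary $J=\nu L+\hat S$. The part $\nu L$ contributes one PN order above the terms we retain, so we set $J=\hat S$.

The link between conservative tails and the flux is familiar [11,12,15]. The form we need follows from causality. Each mode has a retarded self-energy $\Sigma(\omega)$. Its real part is the contribution to the orbit-averaged Hamiltonian, and its imaginary part is $-F/(2\omega)$.

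The kernel is real in the time domain and analytic in the upper half of the $\omega$ plane. At each order it contains no scale other than the matching radius, which we take to be $r$. The term with $k$ mass insertions and $l\in\{0,1\}$ insertions of $J$ is therefore the squared mode amplitude times

$$
(imJ)^l(-i\omega)^{5+k+2l}\,P\big(\ln\omega r-i\pi/2\big),\tag{14}
$$

where $P$ is a real polynomial.

If $k+l$ is even, the prefactor in Eq. (14) is imaginary, and $P$ has the same degree in $\ln\omega r$ as the flux. For the three 7PN interactions, Eq. (13) shows that this degree is one, and that $F/(2\omega)$ contains $(\gamma F^0/\omega)\ln\omega r$. Thus $\Sigma=-i(\gamma F^0/\omega)(\ln\omega r-i\pi/2)$ up to a purely imaginary term, and

$$
\langle\delta H\rangle=-\frac\pi2\sum_{\rm modes}\frac{\gamma F^0}{\omega}.\tag{15}
$$

If $k+l$ is odd, the prefactor is real. A leading term $p_n\ln^n\omega r$ in ${\rm Re}\,\Sigma$ then comes with $-\frac\pi2np_n\ln^{n-1}\omega r$ in ${\rm Im}\,\Sigma$. Comparison with the term $2\pi\omega$ of Eq. (13) gives $p_n=2F^0(2\gamma)^{n-1}/n!$. Since $2\ln\omega r=\ln u+O(1)$,

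$$
\langle\delta H\rangle=\frac{\ln^nu}{n!}\sum_{\rm modes}\gamma^{n-1}F^0 .\tag{16}
$$

To linear order in the spins, Eqs. (15) and (16) both take the form

$$
\langle\delta H\rangle=\kappa\sum_{\rm modes}F^0\,\omega^\alpha\Big(1-\frac{35}{107}\,q\,m\hat S\omega\Big),\tag{17}
$$

with the following parameters.

| Term | $\alpha$ | $q$ | $\kappa$ | $s\equiv5+3\alpha/2$ |
|---|---|---|---|---|
| 7PN | $1$ | $1$ | $\frac{107\pi}{105}$ | $\frac{13}{2}$ |
| $n$th leading logarithm | $2n-2$ | $n-1$ | $\left(-\frac{214}{105}\right)^{n-1}\frac{\ln^nu}{n!}$ | $3n+2$ |

In the second row only the highest power of the logarithm is retained. We can therefore treat $\kappa$ as a constant under averaging and differentiation.

### C. The flux spectrum at spin-orbit order

For Newton-Wigner spins the quadrupoles are [6,22]

$$
\begin{aligned}
I_{ij}&=\nu\Big[x^{\langle i}x^{j\rangle}+\tfrac43\dot x^{\langle i}(\hat{\mathbf S}_*\times\mathbf x)^{j\rangle}-\tfrac53x^{\langle i}(\hat{\mathbf S}_*\times\dot{\mathbf x})^{j\rangle}\Big],\\
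J_{ij}&=-\nu\big(X_{12}L-\tfrac32\tilde a_{12}\big)\,x^{\langle i}\hat L^{j\rangle}.
\end{aligned}
$$

Here $\hat{\mathbf L}$ is the unit normal to the orbit, $X_{12}=m_1-m_2$, and $\tilde a_{12}=S_1/m_1-S_2/m_2$, so that $X_{12}\tilde a_{12}=\hat S-\hat S_*$. With $Z=r\,{\rm e}^{i\varphi}$, the flux $\frac15\dddot I_{ij}\dddot I_{ij}+\frac{16}{45}\dddot J_{ij}\dddot J_{ij}$ becomes, at leading orbital and spin-orbit order,

$$
\nu^2\Big\{\frac1{10}\Big|\partial_t^3\Big(1-\frac{i\hat S_*}{6}\partial_t\Big)Z^2\Big|^2+\frac1{30}\big(\partial_t^3r^2\big)^2-\frac8{15}L(\hat S-\hat S_*)\,|\partial_t^3Z|^2\Big\}.\tag{18}
$$

The three terms have $|m|=2,0,1$ respectively.

The orbit follows from the Hamiltonian $p^2/2-u+L\sigma u^3$, whose value we write as $-1/(2a)$. The substitution $r=\rho+\sigma/L$ turns the equations of motion into

$$
\dot\rho^2=-\frac1a+\frac2\rho-\frac{\Lambda^2}{\rho^2},\qquad
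\dot\varphi=\Big(1-\frac{2\sigma}{L^3}\Big)\frac{\Lambda}{\rho^2}-\frac{\sigma}{L^2}\ddot\rho,\qquad
\Lambda=L+\frac\sigma{L^2}.\tag{19}
$$

Thus $\rho=a(1-e\cos\eta)$ is a Kepler radius, with $p_r=\dot\rho$, $\Lambda=j\sqrt a$ and $j=\sqrt{1-e^2}$. The parameters $(a,e)$ are functions of the energy and of $L$, and so are gauge invariant.

Let $\lambda=\sigma a^{-3/2}$ and $\zeta=\cos\eta-e+ij\sin\eta$. Integrating Eq. (19) gives

$$
Z=a\,{\rm e}^{-2i\lambda v/j^3}\Big(1-\frac{i\lambda}{j^2}\partial_\eta\Big)\zeta .\tag{20}
$$

For $w=\sum_pw_p{\rm e}^{ip\eta}$ and $k\ne0$, an integration by parts gives the coefficient of ${\rm e}^{ik\ell}$ in terms of Bessel functions:

$$
[w]_k=\frac1k\sum_pp\,w_p\,J_{k-p}(ke).\tag{21}
$$

It follows that $Z^2/a^2$ has frequencies $a^{-3/2}(k-4\lambda/j^3)$ and amplitudes $X_k+\lambda Y_k$, where

$$
X_k=[\zeta^2]_k,\qquad Y_k=\Big[-\frac{i}{j^2}\partial_\eta\zeta^2-\frac{4i}{j^3}(v-\ell)\,\zeta^2\Big]_k,\tag{22}
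$$

$$
v-\ell=e\sin\eta+2\sum_{p\ge1}\Big(\frac{e}{1+j}\Big)^p\frac{\sin p\eta}{p}.
$$

These modes have $m=2\,{\rm sgn}\,k$, and $k=0$ does not radiate at this order. Likewise, $r^2/a^2$ has amplitudes $\tilde X_k+\lambda\tilde Y_k$, and $Z/a$ has leading amplitudes $V_k$, with

$$
\tilde X_k=-\frac{2J_k(ke)}{k^2},\qquad \tilde Y_k=-\frac{2eJ_k'(ke)}{kj},\qquad V_k=[\zeta]_k .\tag{23}
$$

All amplitudes are real. For $k\ge1$ we form

$$
\begin{aligned}
\mathsf n_k&=\tfrac1{10}(X_k^2+X_{-k}^2)+\tfrac1{15}\tilde X_k^2,&
\mathsf d_k&=X_k^2-X_{-k}^2,\\
\mathsf y_k&=\tfrac15(X_kY_k+X_{-k}Y_{-k})+\tfrac2{15}\tilde X_k\tilde Y_k,&
\mathsf c_k&=\tfrac{8}{15}\,j\,(V_k^2+V_{-k}^2),
\end{aligned}\tag{24}
$$

and the sums

$$
\begin{aligned}
N&=\sum_{k\ge1}k^{6+\alpha}\mathsf n_k,&
B&=\sum_{k\ge1}k^{6+\alpha}\Big[\mathsf y_k-\frac{2(6+\alpha)}{5kj^3}\mathsf d_k\Big],\\
C&=\sum_{k\ge1}k^{6+\alpha}\mathsf c_k,&
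W&=\sum_{k\ge1}k^{7+\alpha}\mathsf d_k .
\end{aligned}\tag{25}
$$

The second term in $B$ comes from the frequency shift. The orbit is analytic in time, so the amplitudes decay exponentially and the sums converge for every $e<1$. Inserting Eq. (18) into Eq. (17) gives

$$
\frac{\langle\delta H\rangle}{\mu}=\frac{\kappa\nu}{a^s}\Big\{N+\frac1{a^{3/2}}\Big[\sigma B-(\hat S-\hat S_*)C+\Big(\frac{\hat S_*}{30}-\frac{7q\hat S}{107}\Big)W\Big]\Big\}.\tag{26}
$$

This expression is exact in $e$ and in the mass ratio.

### D. The new terms of $G_S$ and $G_{S_*}$ in a generic spin gauge

As in Refs. [6,12], we equate Eq. (26) to the average of $\delta\hat H_{\rm eff}$ at fixed actions. The energy map (1) changes this condition only at higher PN order.

The potentials $A$, $D$ and $Q$ contribute $\kappa\nu u^s\sum_b\mathcal A_b(p_r^2/u)^b$ to $\delta\hat H_{\rm eff}$, for some constants $\mathcal A_b$. The averages we need are

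$$
\mathcal M_b(s)\equiv a^s\langle\rho^{b-s}\dot\rho^{2b}\rangle
=\frac{(2b-1)!!}{(2b)!!}\,e^{2b}\,{}_2F_1\Big(\frac{s+b-1}2,\frac{s+b}2;b+1;e^2\Big).\tag{27}
$$

The spin-independent part of the matching is the triangular system

$$
\sum_b\mathcal A_b\,\mathcal M_b(s)=N .\tag{28}
$$

Because $r=\rho+\sigma/L$, the same potentials also produce a term linear in the spins. Subtracting it from Eq. (26) replaces $B$ by

$$
U=B+\frac1j\sum_b(s-b)\,\mathcal A_b\,\mathcal M_b(s+1).\tag{29}
$$

What remains must come from the last term of Eq. (2), in which $L=j\sqrt a$. Therefore $\langle u^3\delta g\rangle=\kappa\nu\,a^{-s-2}h(e)$, with

$$
h_S=\frac1j\Big(2U-C-\frac{7q}{107}W\Big),\qquad
h_{S_*}=\frac1j\Big(\frac32U+C+\frac W{30}\Big).\tag{30}
$$

Lower-order terms do not mix with these under Eq. (10), provided the gauge itself introduces no half-integer powers or logarithms at earlier orders. Indeed, $\mathcal D_1\Phi$ first produces half-integer degrees at $13/2$, and $\ln^nu$ at degree $3n+2$. In both cases this is one degree above $\delta g$.

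Writing $h=\sum_bh_be^{2b}$ and using $1/a=u(1-z)$, Eqs. (8) and (12) give

$$
\boxed{\ \delta g=\kappa\nu\Big[u^{s-1}(1-z)^{s+1}\sum_{b\ge0}\frac{(2b)!!}{(2b-1)!!}\,h_b\,z^{2b}+\mathcal D_0f\Big]\ }\tag{31}
$$

Here $f$ is $u^{s-2}$ times an arbitrary function of $(z,p_r^2/u)$, and $\mathcal D_0$ acts as in Eq. (6). This is our second result. It gives the complete 7PN term and every leading logarithm of both gyro-gravitomagnetic functions. Their gauge-invariant content is exactly linear in $\nu$.

## V. Gauge invariant quantities

The radial action of the orbit (19) is $I_r=\sqrt a\,(1-j)$, and its azimuthal frequency is $\Omega=a^{-3/2}(1-2\lambda/j^3)$. With $x=\Omega^{2/3}$,

$$
\frac1a=x\Big(1+\frac{4\lambda}{3j^3}\Big),\qquad e^2=2I_r\sqrt x\,\Big(1+\frac23\lambda\Big)+O(I_r^2).\tag{32}
$$

Consider $\mathcal F(I_r,\Omega)=H/\mu-\Omega L$. Its first-order variation at fixed $(I_r,\Omega)$ equals Eq. (26), and the radial frequency is $\Omega_r=\partial\mathcal F/\partial I_r$. For circular orbits, the binding energy and the periastron advance $K=\Omega/\Omega_r$ therefore change by

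$$
\delta E_b=(1-\Omega\,\partial_\Omega)\,\delta\mathcal F,\qquad
\delta K=-\frac{1-4\lambda}{\Omega}\,\frac{\partial\,\delta\mathcal F}{\partial I_r}.\tag{33}
$$

Only the terms through $e^2$, and hence the harmonics $k\le3$, are needed. Using the Appendix, and replacing $\ln u$ by $\ln x$ in $\kappa$, the spin-orbit parts are

$$
\delta E_b=\kappa\nu\Big(\alpha+\frac{10}3\Big)x^{s+3/2}\Big\{\Big[\Big(\frac{256}{15}+\frac{896q}{107}\Big)2^\alpha+\frac8{15}\Big]\hat S+\frac{128\cdot2^\alpha-8}{15}\hat S_*\Big\},\tag{34}
$$

$$
\begin{aligned}
\delta K=-2\kappa\nu x^{s+1/2}\Big\{&\sigma\Big[-\frac{821}{45}-\frac{5\alpha}3+\frac{1024}{3}2^\alpha+\frac{243}5(\alpha-13)3^\alpha\Big]-(\hat S-\hat S_*)\frac{128\cdot2^\alpha-12}{15}\\
&+\Big(\frac{\hat S_*}{30}-\frac{7q\hat S}{107}\Big)\big(9-640\cdot2^\alpha+2187\cdot3^\alpha\big)\Big\}.
\end{aligned}\tag{35}
$$

These formulas give the leading spin-orbit logarithms of both quantities at all orders. At 7PN they read

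$$
E_b^{\rm 7PN,SO}=\pi\nu x^8\Big(\frac{214552}{945}\hat S+\frac{344968}{4725}\hat S_*\Big),\tag{36}
$$

$$
K^{\rm 7PN,SO}=\pi\nu x^7\Big(\frac{24421972}{4725}\hat S+\frac{922982}{315}\hat S_*\Big).\tag{37}
$$

## VI. Gauge choices

### A. The DJS gauge

In this gauge $g$ does not depend on $L$, so that $\delta g=\kappa\nu u^{s-1}\sum_b\Gamma_b(p_r^2/u)^b$. The coefficients are the unique solution of the triangular system $\sum_b\Gamma_b\mathcal M_b(s+2)=h$. With the expansions listed in the Appendix, the 7PN terms are

$$
\begin{aligned}
g_S^{\rm 7PN}&=-\frac{\pi\nu\,u^{11/2}}{1575}\Big[171544+1008473\frac{p_r^2}{u}+\frac{13393871}{48}\frac{p_r^4}{u^2}-\frac{146386579}{5760}\frac{p_r^6}{u^3}+O(p_r^8)\Big],\\
g_{S_*}^{\rm 7PN}&=-\frac{107\pi\nu\,u^{11/2}}{1575}\Big[872+\frac{6679}{2}\frac{p_r^2}{u}+\frac{65}{12}\frac{p_r^4}{u^2}+\frac{1567397}{11520}\frac{p_r^6}{u^3}+O(p_r^8)\Big].
\end{aligned}\tag{38}
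$$

For $n=2$ the same steps give the double logarithms at 8.5PN, in which the $p_r^6$ coefficients vanish:

$$
\begin{aligned}
g_S^{\ln^2}&=\nu\ln^2u\,\Big[\frac{10952}{45}u^7+\frac{516128}{175}u^6p_r^2+\frac{13344}{5}u^5p_r^4+O(p_r^8)\Big],\\
g_{S_*}^{\ln^2}&=\nu\ln^2u\,\Big[\frac{14552}{105}u^7+\frac{40232}{35}u^6p_r^2+\frac{2568}{7}u^5p_r^4+O(p_r^8)\Big].
\end{aligned}\tag{39}
$$

### B. The $\overline{\rm DJS}$ gauge

The anti-DJS, or $\overline{\rm DJS}$, gauge [5,23] is defined by two requirements. At $\nu=0$ the functions are those of a spinning test particle, and their $\nu$-dependent terms contain $p_r$ only through $p^2$.

In the local class, this means choosing $\psi$ in Eq. (12) to be the $p_r$-dependent part of the test-particle function. At $\nu=0$ the result has the same invariant and the same $\psi$ as that function, so the two coincide. The local $\overline{\rm DJS}$ gauge therefore exists and is unique at every PN order.

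For nonlocal terms the same requirements do not fix the gauge. If $\Psi(a,z)$ is odd in $z$, then $g=au^{-2}\Psi$ depends only on $(p^2,u)$, yet $u^3g$ has zero Kepler average. Equation (8) removes this freedom by taking $\Psi$ even. With this convention, the new terms in the $\overline{\rm DJS}$ gauge are given by Eq. (31) with $f=0$. At 7PN,

$$
\begin{aligned}
g_S^{\rm 7PN}&=-\frac{\pi\nu\,u^{11/2}}{1575}(1-z)^{15/2}\Big[171544+6476438z^2+\frac{355823183}{6}z^4+\frac{13612238593}{45}z^6+O(z^8)\Big],\\
g_{S_*}^{\rm 7PN}&=-\frac{107\pi\nu\,u^{11/2}}{1575}(1-z)^{15/2}\Big[872+\frac{62269}{2}z^2+\frac{6623891}{24}z^4+\frac{99261737}{72}z^6+O(z^8)\Big].
\end{aligned}\tag{40}
$$

### C. Comparing with known results

None of the following coefficients was used in the derivation.

**Orbital sector.** For $\alpha=1$ and $b=0,\dots,3$, Eq. (28) gives

$$
2\kappa\mathcal A_b=\frac{13696\pi}{525},\quad\frac{264932\pi}{1575},\quad\frac{88703\pi}{1890},\quad-\frac{2723471\pi}{756000}.
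$$

These are the 5.5PN coefficients of $A$, $1/D$ and $Q$ [12,13].

**Spin-orbit tail at 5.5PN.** The ordinary tail weights each mode by $2(\gamma_{\rm E}+\ln2\omega r)$, where $\gamma_{\rm E}$ is Euler's constant. Its transcendental terms follow from Eqs. (25)–(30) with $\alpha=q=0$, $\kappa=1$ and an extra factor $2(\gamma_{\rm E}+\ln2k)$ in each sum. They agree with the $\gamma_{\rm E}$, $\ln2$, $\ln3$ and $\ln5$ terms of $g_S$ in Ref. [6] through $p_r^6$. This tests every harmonic that enters Eq. (38).

**Self-force value of $G_S$.** Equations (4.1)–(4.3) of Ref. [8] contain the terms

$$
-\frac58\nu u^4\Big[\frac{1372352}{7875}\pi u^{9/2}-\frac{87616}{225}u^6\ln^2u\Big].
$$

They equal the circular limits of $u^3g_S$ in Eqs. (38) and (39). Both are sensitive to the term $\frac23mJ\omega^3$ in Eq. (13).

**Self-force value of $G_{S_*}$.** At first order in $\nu$, Ref. [9] finds that $g_{S_*}/\nu$ contains

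$$
-\frac{93304\pi}{1575}u^{11/2}-\frac{714653\pi}{3150}u^{9/2}p_r^2+\Big(\frac{14552}{105}u^7+\frac{40232}{35}u^6p_r^2\Big)\ln^2u .
$$

All four coefficients agree with Eqs. (38) and (39).

## VII. Conclusions

Equation (12) gives the gyro-gravitomagnetic functions in a generic spin gauge at every PN order, once they are known in one gauge. It replaces the fixed-order matching of Refs. [3,5,7]. It also shows that the $\overline{\rm DJS}$ conditions fix the local terms uniquely at all orders, while leaving a residual freedom in the nonlocal ones.

Equation (31) adds dynamical information beyond 5.5PN: the complete 7PN term and all leading logarithms, for any mass ratio and to all orders in eccentricity. Equations (34)–(37) give the corresponding binding energy and periastron advance. Since these terms are exactly linear in $\nu$, the six self-force coefficients quoted above receive no corrections at higher order in the mass ratio.

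These results do not complete the spin-orbit dynamics through 7PN. The $\nu^2$ coefficient left open at 5.5PN in Ref. [6], and the 6.5PN term for generic masses, require near-zone information that our method does not supply. When they become available, Eq. (12) will give their gauge-unfixed form. We have not studied the convergence of the series (38) and (40), nor their performance against numerical relativity.

## Appendix: Eccentricity expansions

Equations (21)–(23) give $X_k,Y_k=O(e^{|k-2|})$, $\tilde X_k,\tilde Y_k=O(e^{|k|})$ and $V_k=O(e^{|k-1|})$. Only finitely many harmonics therefore contribute at each order in $e$. The following table lists the terms of $X_k$, $Y_k$ and $V_k$ needed for Eq. (24) through $e^6$. A dash marks an entry that is not needed.

| $k$ | $X_k$ | $Y_k$ | $V_k$ |
|---|---|---|---|
| $-2$ | – | – | $\frac1{24}e^3$ |
| $-1$ | $-\frac7{24}e^3$ | $\frac{16}3e^3$ | $\frac18e^2+\frac1{24}e^4$ |
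| $1$ | $-3e+\frac{13}8e^3+\frac5{192}e^5$ | $-\frac{55}4e^3-\frac{407}{24}e^5$ | $1-\frac12e^2-\frac1{64}e^4-\frac{29}{1152}e^6$ |
| $2$ | $1-\frac52e^2+\frac{23}{16}e^4-\frac{65}{288}e^6$ | $2+14e^2+\frac{19}8e^4+\frac{49}{12}e^6$ | $\frac12e-\frac38e^3+\frac5{96}e^5$ |
| $3$ | $e-\frac{19}8e^3+\frac{107}{64}e^5$ | $-2e+14e^3-\frac{109}{96}e^5$ | $\frac38e^2-\frac38e^4$ |
| $4$ | $e^2-\frac52e^4$ | $-\frac92e^2+\frac{63}4e^4$ | $\frac13e^3$ |
| $5$ | $\frac{25}{24}e^3$ | $-\frac{79}{12}e^3$ | – |

Up to $O(e^8)$, the combinations (24) are as follows.

| $k$ | $\mathsf n_k$ | $\mathsf y_k$ |
|---|---|---|
| 1 | $\frac{29}{30}e^2-\frac{119}{120}e^4+\frac{149}{576}e^6$ | $\frac2{15}e^2+\frac{33}4e^4+\frac{244}{45}e^6$ |
| 2 | $\frac1{10}-\frac12e^2+\frac{11}{12}e^4-\frac{23}{30}e^6$ | $\frac25+\frac95e^2-\frac{89}{15}e^4+\frac{32}9e^6$ |
| 3 | $\frac1{10}e^2-\frac{19}{40}e^4+\frac{1727}{1920}e^6$ | $-\frac25e^2+\frac{15}4e^4-\frac{3619}{480}e^6$ |
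| 4 | $\frac1{10}e^4-\frac12e^6$ | $-\frac9{10}e^4+\frac{27}5e^6$ |
| 5 | $\frac{125}{1152}e^6$ | $-\frac{395}{288}e^6$ |

| $k$ | $\mathsf d_k$ | $\mathsf c_k$ |
|---|---|---|
| 1 | $9e^2-\frac{39}4e^4+\frac{691}{288}e^6$ | $\frac8{15}-\frac45e^2+\frac{13}{40}e^4-\frac{91}{2160}e^6$ |
| 2 | $1-5e^2+\frac{73}8e^4-\frac{275}{36}e^6$ | $\frac2{15}e^2-\frac4{15}e^4+\frac{101}{540}e^6$ |
| 3 | $e^2-\frac{19}4e^4+\frac{575}{64}e^6$ | $\frac3{40}e^4-\frac3{16}e^6$ |
| 4 | $e^4-5e^6$ | $\frac8{135}e^6$ |
| 5 | $\frac{625}{576}e^6$ | $0$ |

For the 7PN term, Eq. (28) gives $(\mathcal A_0,\dots,\mathcal A_3)=\big(\frac{64}5,\frac{1238}{15},\frac{829}{36},-\frac{25453}{14400}\big)$. The functions in Eqs. (25), (29) and (30) have the following Taylor coefficients.

| | $e^0$ | $e^2$ | $e^4$ | $e^6$ |
|---|---|---|---|---|
| $N$ | $\frac{64}5$ | $\frac{467}3$ | $\frac{8591}{12}$ | $\frac{6204647}{2880}$ |
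| $B$ | $-128$ | $-\frac{31252}{15}$ | $-\frac{76609}6$ | $-\frac{742021}{15}$ |
| $C$ | $\frac8{15}$ | $\frac{244}{15}$ | $\frac{7813}{60}$ | $\frac{631519}{1080}$ |
| $W$ | $256$ | $5290$ | $\frac{73395}2$ | $\frac{44112551}{288}$ |
| $U$ | $-\frac{224}5$ | $-\frac{8009}{10}$ | $-\frac{2472697}{480}$ | $-\frac{14797739}{720}$ |
| $-1605\,h_S$ | $171544$ | $3238219$ | $\frac{355823183}{16}$ | $\frac{13612238593}{144}$ |
| $-15\,h_{S_*}$ | $872$ | $\frac{62269}4$ | $\frac{6623891}{64}$ | $\frac{496308685}{1152}$ |
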